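\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conA}{Condition $\mathfrak A$}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\bar{\mathbb E}}
\newcommand{\bP}{\bar{\mathbb P}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\mathbb A}
\newcommand{\1}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sign}
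\allowdisplaybreaks

\begin{document}
\title[Singular SDEs in arbitrary dimension]{Singular stochastic differential equations in arbitrary dimension: Stability and the optimal Euler rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite or infinite systems of stochastic differential equations with additive Brownian noise. The drift is the sum of a Lipschitz map and a Borel map. Of the latter we ask no continuity, but that its linear functionals have bounded differences in the sense of McDiarmid. We prove that the system has a unique strong solution, that the Gr\"onwall estimate of the Lipschitz theory remains true in mean square, and that the Euler--Maruyama scheme converges at the optimal strong rate $n^{-1/2}$, with no logarithmic loss. No constant depends on the number of components. The results cover infinite lattice systems with discontinuous interactions of infinite range. They also cover disordered networks with threshold nonlinearities, whose interactions are far from summable. As an application, we bound the error of a fully discrete particle method for McKean--Vlasov equations with Borel kernels.
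\end{abstract}
\maketitle

\section{Introduction}

This article concerns the strong approximation of large systems of stochastic differential equations (SDEs) with discontinuous drift. We look for estimates that do not deteriorate as the system grows. Let $I$ be a finite or countable set, let $(B^i)_{i\in I}$ be independent real Brownian motions on a filtered probability space $(\Omega,\cF,(\cF_t),\PP)$, and consider
\begin{equation}\label{sde}
dX^i_t=b_i(t,X_t)\,dt+dB^i_t,\quad i\in I,\qquad X_0=x_0,\qquad t\in[0,1].
\end{equation}
Its Euler--Maruyama approximation with step $1/n$ is
\begin{equation}\label{em}
dY^i_t=b_i(t,Y_{k_n(t)})\,dt+dB^i_t,\qquad Y_0=x_0,\qquad k_n(t)=\lfloor nt\rfloor/n.
\end{equation}

Much is known in a fixed finite dimension. Equation \eqref{sde} is strongly well posed for bounded Borel drifts \cite{Zv,Ve} and for suitably integrable ones \cite{KR}. In the bounded case, convergence of \eqref{em} is due to Gy\"ongy and Krylov \cite{GK}, and the rate $n^{-1/2+\varepsilon}$ to Dareiotis, Gerencs\'er and L\^e \cite{DGL}, following \cite{DG}. Our starting point is the work of L\^e and Ling \cite{LL}. They bound the discretization error of a tamed scheme by $n^{-1/2}\log n$, for unbounded drifts and sufficiently regular multiplicative noise. They ask whether the logarithm is needed, and they point to nonlinear equations of hydrodynamic type as a field of application.

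Nonlinear equations are commonly simulated by systems of very many particles, and for such systems these results give little. Their proofs use Gaussian bounds, maximal inequalities or Girsanov's theorem in $\R^I$. If there are $N$ components, each with a drift of order one, then removing the drift costs a factor $e^{cN}$. If $I$ is infinite, it is in general impossible. The Lipschitz theory has no such defect, since its constants depend only on the least $K$ for which
\[
\sum_j\big|\partial_j\ip{e,b(t,x)}\big|^2\le K^2|e|^2\qquad\text{for all }e,t,x.
\]
One would like to know what replaces this condition when the noise does the regularizing.

We show that derivatives may simply be replaced by oscillations. Let $\osc_jf$ be the largest change of $f$ that can be produced by altering the $j$-th variable alone. For finite $I$, our main hypothesis is
\begin{equation}\label{bd}
\sum_j\big(\osc_j\ip{e,b(t,\cdot)}\big)^2\le K^2|e|^2\qquad\text{for all }e,t.
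\end{equation}
That is, each linear functional of the drift satisfies the bounded differences condition of McDiarmid \cite{McD}. A Lipschitz term may be added to $b$. Theorems \ref{thm.stab} and \ref{thm.euler} below give well-posedness, Lipschitz stability and the error bound $Cn^{-1/2}$ per component, with $C$ depending on $K$ only.

Condition \eqref{bd} holds when the matrix $(\osc_jb_i)$ has bounded row and column sums. This is a two-sided form of the Dobrushin--Liggett condition for spin systems \cite{Lig}, and it includes lattice and mean-field interactions. But \eqref{bd} also sees cancellations. It holds for
\begin{equation}\label{network}
b_i(x)=\sum_{j=1}^NM_{ij}\,\psi(x_j),\qquad\psi\text{ bounded and Borel},
\end{equation}
as soon as the operator norm of $M$ is bounded. In models of random neural networks and spin glasses \cite{SCS,BG}, the entries of $M$ are centered Gaussians of size $N^{-1/2}$. The operator norm is then of order one, while $\sum_j|M_{ij}|$ is of order $\sqrt N$.

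\smallskip
We review the closest work on large systems. Infinite systems with Lipschitz or monotone coefficients go back to \cite{DoR,SS}. For irregular lattice drifts, Dereudre and Roelly \cite{DR} construct weak solutions, and Lacker, Ramanan and Wu \cite{LRW} take uniqueness in law as a hypothesis. Pilipenko and Tantsiura \cite{PT} obtain strong solutions for countably many particles with a measurable interaction of finite radius. In Hilbert spaces, \cite{DFPR} proves pathwise uniqueness for almost every initial point when the drift is bounded in the Cameron--Martin norm of the noise, and \cite{ABGS} treats H\"older drifts. Our drifts are discontinuous and typically have infinite Cameron--Martin norm. For mean-field systems, Hao, R\"ockner and Zhang \cite{HRZ} prove strong propagation of chaos with singular kernels, and Zhang \cite{Zh} studies the Euler scheme with bounded kernels. Leobacher, Reisinger and Stockinger \cite{LRS} obtain the order $1/9$ for the Euler scheme of scalar particles whose drift has an isolated discontinuity. We know of no earlier stability or error estimate that is uniform in the dimension under a general condition such as \eqref{bd}.

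\smallskip
Section \ref{sec.main} states the results and describes the method. Section \ref{sec.prelim} shows how to decouple one coordinate from the rest. Sections \ref{sec.cont} and \ref{sec.disc} contain the estimates for \eqref{sde} and \eqref{em} with smooth drift. Section \ref{sec.proof} removes the smoothness and passes to infinite volume. Section \ref{sec.app} treats McKean--Vlasov equations.

\section{Main results}\label{sec.main}

Given positive weights $\nu=(\nu_i)_{i\in I}$, put $|x|_\nu^2=\sum_i\nu_ix_i^2$. For $\nu\equiv1$ we write $|x|$. The dual norm for the pairing $\ip{e,x}=\sum_ie_ix_i$ is $|e|_{1/\nu}$. For random vectors and for processes we set
\[
\|V\|_\nu=\big(\E|V|_\nu^2\big)^{1/2},\qquad
\|V\|_{\nu,[s,t]}=\Big(\E\sup_{r\in[s,t]}|V_r|_\nu^2\Big)^{1/2}.
\]
We fix weights $\mu$ with $\sum_i\mu_i\le1$. The state space is $\cH=\{x\in\R^I:|x|_\mu<\infty\}$, and $B$ is a continuous process in it. Let $\1_j$ be the $j$-th basis vector, let $\1_\Lambda x$ be $x$ with the coordinates outside $\Lambda$ set to zero, and put
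\[
\osc_jf=\sup_{x\in\cH,\,z\in\R}|f(x+z\1_j)-f(x)|.
\]
Finally, fix finite sets $\Lambda_m\uparrow I$.

\begin{conA}
We have $b=F+G$ with Borel maps $F,G:[0,1]\times\cH\to\cH$. There is $K\ge1$ such that the following holds for all $t\in[0,1]$, all $x,y\in\cH$, and both $\nu=\mu$ and $\nu\equiv1$.
\begin{enumerate}[label=$\mathbf{\arabic*}$.]
\item $|F(t,x)-F(t,y)|_\nu\le K|x-y|_\nu$ and $|b(t,0)|_\mu\le K$.
\item For every finitely supported $e$,
\[
\sum_j\nu_j^{-1}\big(\osc_j\ip{e,G(t,\cdot)}\big)^2\le K^2|e|_{1/\nu}^2.
\]
\item $G_i(t,\1_{\Lambda_m}x)\to G_i(t,x)$ as $m\to\infty$, for each $i$.
\end{enumerate}
\end{conA}

If $I$ has $N$ elements and $\mu\equiv1/N$, then the two choices of $\nu$ give the same inequalities, $\mathfrak A\mathbf2$ is \eqref{bd} for $G$, and $\mathfrak A\mathbf3$ is void. In general, $\mathfrak A\mathbf3$ excludes dependence on the tail of $x$. Changing one coordinate at a time and using the Cauchy--Schwarz inequality, we obtain from $\mathfrak A\mathbf2$ and $\mathfrak A\mathbf3$ that
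\begin{equation}\label{tail}
|G(t,x)-G(t,y)|_\mu\le K\Big(\sum_{j\notin\Lambda}\mu_j\Big)^{1/2}\qquad\text{if }\1_\Lambda x=\1_\Lambda y.
\end{equation}
In particular $|b(t,x)|_\mu\le2KL(x)$, where $L(x)=1+|x|_\mu$.

Initial values are $\cF_0$-measurable with $\|x_0\|_\mu<\infty$. A solution is a continuous $(\cF_t)$-adapted process in $\cH$ satisfying \eqref{sde}.

\begin{theorem}\label{thm.stab}
Under Condition $\mathfrak A$, there is a constant $C$, depending only on $K$, for which the following holds.
\begin{enumerate}[(i)]
\item Equation \eqref{sde} has exactly one solution $X$. It is adapted to the completed filtration generated by $x_0$ and $B$.
\item Let $\tilde X_t=\tilde x_0+\int_0^t\beta_r\,dr+B_t$, with $\beta$ progressively measurable and $\int_0^1\|\beta_t\|_\mu^2\,dt<\infty$. Then
\begin{equation}\label{stab}
\|\tilde X-X\|_{\mu,[0,1]}\le C\Big(\|\tilde x_0-x_0\|_\mu+\int_0^1\|\beta_t-b(t,\tilde X_t)\|_\mu\,dt\Big).
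\end{equation}
\item The solutions started at $x,y\in\cH$ satisfy
\[
\|X_t^x-X_t^y-(x-y)\|_\mu\le C\sqrt t\,|x-y|_\mu.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.euler}
Under Condition $\mathfrak A$, there is a constant $C$, depending only on $K$, such that for every $n\ge1$,
\begin{equation}\label{rate}
\|X-Y\|_{\mu,[0,1]}\le C\,(1+\|x_0\|_\mu)\,n^{-1/2}.
\end{equation}
\end{theorem}

For the two classes of the introduction, these theorems read as follows.

\begin{corollary}\label{cor}
In both parts, $C$ depends only on $K\ge1$.

(a) Let $I=\{1,\dots,N\}$ and $b_i(t,x)=F_i(t,x)+\sum_jM_{ij}\psi_j(t,x_j)$. Suppose that $F$ is Borel and $K$-Lipschitz in $x$, that $|F(t,0)|\le K\sqrt N$ and $|M|_\op\le K$, and that the $\psi_j$ are Borel with $|\psi_j|\le1$. Then
\[
\E\sup_{t\le1}\frac1N\sum_{i=1}^N|X^i_t-Y^i_t|^2\le\frac Cn\Big(1+\frac{\E|x_0|^2}N\Big).
\]

(b) Let $b_i:[0,1]\times\R^I\to[-K,K]$ be Borel functions such that
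\begin{equation}\label{liggett}
\begin{gathered}
|b_i(t,x)-b_i(t,y)|\le\sum_{j:\,x_j\ne y_j}c_{ij},\\
c_{ij}\ge0,\qquad\sup_i\sum_jc_{ij}\le K,\qquad\sup_j\sum_ic_{ij}\le K.
\end{gathered}
\end{equation}
Then for every point $x_0\in\R^I$, equation \eqref{sde} has a pathwise unique strong solution in $\R^I$, and
\[
\sup_{i\in I}\E\sup_{t\le1}|X^i_t-Y^i_t|^2\le C/n.
\]
\end{corollary}

\begin{proof}
(a) For $G=b-F$ we have $\osc_j\ip{e,G}\le2|(M^*e)_j|$. So Condition $\mathfrak A$ holds with $\mu\equiv1/N$ and the constant $2K$.

(b) After a translation, $x_0=0$. Fix $o\in I$ and a strictly positive probability vector $p$ with $p_o\ge1/2$. The row vector $\sum_{l\ge0}(2K)^{-l}pc^l$ has total mass at most $2$. Let $\mu$ be its normalization. Then $\mu_o\ge1/4$, and $\sum_i\nu_ic_{ij}\le2K\nu_j$ for both $\nu=\mu$ and $\nu\equiv1$. Hence
\[
\big(\osc_j\ip{e,b}\big)^2\le\Big(\sum_ic_{ij}|e_i|\Big)^2\le2K\nu_j\sum_ic_{ij}e_i^2/\nu_i.
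\]
Dividing by $\nu_j$ and summing in $j$ gives $\mathfrak A\mathbf2$ with $G=b$ and the constant $2K$. The rest of Condition $\mathfrak A$ is clear. Since the $b_i$ are bounded, every solution in $\R^I$ is a continuous process in $\cH$. The theorems apply, and $|x_o|\le2|x|_\mu$ gives the bound.
\end{proof}

The rate in \eqref{rate} cannot be improved, and for the networks \eqref{network} the hypothesis cannot be weakened.

\begin{proposition}\label{prop.sharp}
(i) Let $I$ be a single point, $x_0=0$ and $b(x)=\sin(\lambda x)$, so that Condition $\mathfrak A$ holds with $K=2$. For each $n$,
\[
\lim_{\lambda\to\infty}\E|X_1-Y_1|^2=\frac{n-1}{2n^2}.
\]

(ii) Let $b$ be given by \eqref{network} with $\psi=\sgn$, and let $\mu\equiv1/N$. If the estimate of Theorem \ref{thm.stab}(iii) holds with a constant $C_0$, then $|M|_\op\le C_0$.
\end{proposition}

By \cite{EMY}, the exponent $1/2$ is also optimal among all methods that evaluate $B$ at $n$ prescribed times, already for a single equation.

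\begin{remark}
A bounded Borel drift on $\R^d$ satisfies \eqref{bd} with $K=2\sqrt d\sup|b|$. For additive noise and bounded drift, Theorem \ref{thm.euler} therefore removes the loss $n^\varepsilon$ of \cite{DGL} and the logarithm of \cite{LL} from the mean square error. On the other hand, we treat neither locally unbounded drifts nor multiplicative noise, so our results do not contain those of \cite{LL}.
\end{remark}

\begin{remark}
Let $b$ be given by \eqref{network} with $|\psi|\le1$ and $M\ne0$, and multiply the noise by $\sigma>0$. With $\lambda=|M|_\op/\sigma^2$, the process $\lambda X_{t/(\lambda\sigma)^2}$ has unit noise and a coupling matrix of norm one. Iterating \eqref{stab} gives
\[
\E|X^x_t-X^y_t|^2\le C\exp\big(C|M|_\op^2\,t/\sigma^2\big)|x-y|^2,\qquad t\ge0,
\]
with an absolute constant $C$. Thus the growth rate of perturbations in a noisy network is bounded independently of its size and of the steepness of $\psi$.
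\end{remark}

We now describe the method. We never remove the whole drift. Instead we make one coordinate independent of all others, by a change of measure whose cost does not depend on $I$. Each such operation yields one integration by parts, with an error proportional to the oscillation in that coordinate. Condition $\mathfrak A\mathbf2$ is exactly what is needed to sum these errors.

The central object is the Jacobian $J$ of the flow, which solves a linear equation driven by $A=\int\nabla b(r,X_r)\,dr$. Entrywise bounds on $A$ would destroy the cancellations in \eqref{network}. We therefore test $A$ and its transpose on fixed vectors only. An energy estimate shows that both are of size $\sqrt\tau$ on an interval of length $\tau$, which is the critical exponent for stochastic sewing. Taken together, the two bounds show that the \emph{mean} of the second iterated integral of $A$ is of size $\tau$. This is enough to sew without loss.

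For the scheme, the same critical exponent would produce a logarithm. We avoid it by a sharp estimate of the mean error, which rests on a Zygmund-type property of $\E J$.

Several ingredients come from earlier work. Partial Girsanov transforms were used for particle systems by Jabir, Talay and Toma\v sevi\'c \cite{JTT}. Lemma \ref{lem.davie} is a form of Davie's estimate \cite{Da07}, proved by time reversal as in \cite{FPS,Sh}. The dyadic inductions follow Davie \cite{Da08} and the stochastic sewing of \cite{Le,FHL}. Separating the mean from the mean square of the local error is Milstein's device \cite{MT}. Moment bounds for $J$ in a fixed dimension appear in \cite{MNP}.

\smallskip
\noindent\textbf{Convention.} Constants $C$ and $\tau_0\in(0,1]$ depend only on $K$. The value of $C$ may change between lines, and $\tau_0$ will be decreased finitely many times. We write $h=1/n$, $D_n=\{0,h,\dots,1\}$ and $\E_r=\E(\,\cdot\,|\cF_r)$.

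\section{Preliminaries}\label{sec.prelim}

In Sections \ref{sec.prelim}--\ref{sec.disc} we assume Condition $\mathfrak A$, and also that $b$ is \emph{regular}. This means that $I$ is finite, that $F$ and $G$ are smooth in $x$, and that $G$ and all spatial derivatives of positive order of $F$ and $G$ are bounded. The size of these derivatives will not enter any estimate.

Put $\gamma_j(t,e)=\osc_j\ip{e,G(t,\cdot)}$ and $m^j(t,x)=G(t,x)-G(t,x-x_j\1_j)$. For $\nu=\mu$ and for $\nu\equiv1$,
\begin{equation}\label{mj}
\partial_jm^j=\partial_jG,\qquad|\ip{e,m^j(t,x)}|\le\gamma_j(t,e),\qquad|m^j(t,x)|_\nu\le K\sqrt{\nu_j}.
\end{equation}

Let $\Phi_{s,t}$ be the flow of \eqref{sde} and $J_{s,t}=\nabla\Phi_{s,t}$. They depend only on the increments of $B$ on $[s,t]$. Hence every estimate that is uniform in the starting point also holds conditionally on $\cF_s$, for $\cF_s$-measurable data. We use this without further comment. If $d\tilde X=\beta\,dt+dB$, then Alekseev's variation of constants formula, applied path by path to the ordinary differential equation for $X-B$, gives
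\begin{equation}\label{alekseev}
\tilde X_t-\Phi_{s,t}(\tilde X_s)=\int_s^tJ_{r,t}(\tilde X_r)\big[\beta_r-b(r,\tilde X_r)\big]\,dr.
\end{equation}
By linear growth, the solution and the scheme started from $x$ at time $s$ satisfy
\begin{equation}\label{apriori}
\|X-x\|_{\mu,[s,t]}+\|Y-x\|_{\mu,[s,t]}\le C\sqrt{t-s}\,L(x).
\end{equation}

The next lemma applies to the equation, with $\kappa(r)=r$, and to the scheme, with $\kappa=k_n$ and $s\in D_n$.

\begin{lemma}[Decoupling]\label{lem.dec}
Let $t-s\le\tau_0$, $x\in\R^I$ and $j\in I$. On a suitable filtered space there are equivalent probability measures $\PP,\bP$, a $\sigma$-field $\cG$ and an adapted decomposition $Y=\bar Y+W\1_j$ on $[s,t]$, with the following properties.
\begin{enumerate}[(a)]
\item Under $\PP$, we have $dY_r=b(r,Y_{\kappa(r)})\,dr+dB_r$ and $Y_s=x$, with a Brownian motion $B$.
\item The path $\bar Y$ is $\cG$-measurable. Under $\bP$, the process $W$ is an $(\cF_r\vee\cG)$-Brownian motion with $W_s=0$.
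\item We have $d\bar Y^j_r=b_j(r,\bar Y_{\kappa(r)})\,dr$, and $\theta_r=b(r,Y_{\kappa(r)})-b(r,\bar Y_{\kappa(r)})$ satisfies $\|\theta^j_r\|_{L_2(\PP)}\le C$.
\item The density process $Z$ of $\PP$ with respect to $\bP$ satisfies $Z_s=1$ and $\|Z_r-Z_u\|_{L_6(\bP)}\le C|r-u|^{1/2}$. For $p<q$ in $\{1,\frac54,\frac32,2,3\}$,
\[
\|\cdot\|_{L_p(\PP)}\le C\|\cdot\|_{L_q(\bP)},\qquad\|\cdot\|_{L_p(\bP)}\le C\|\cdot\|_{L_q(\PP)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar B$ be a Brownian motion in $\R^I$ under $\bP$, started from $0$ at time $s$, with filtration $(\cF_r)$. Let $\cG$ be generated by the paths $\bar B^i$, $i\ne j$, and put $W=\bar B^j$. Define $\bar Y$ by
\[
\bar Y_r=x+\int_s^rb(u,\bar Y_{\kappa(u)})\,du+\sum_{i\ne j}\bar B^i_r\1_i,
\]
and set $Y=\bar Y+W\1_j$. Then (b) holds.

Condition $\mathfrak A$ with $\nu\equiv1$ gives $|\theta_r|\le K(1+|W_{\kappa(r)}|)$. So if $\tau_0$ is small, then $\bE\exp(300\int_s^t|\theta_r|^2dr)\le2$. Consequently
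\[
Z_r=\exp\Big(\int_s^r\ip{\theta_u,d\bar B_u}-\frac12\int_s^r|\theta_u|^2du\Big)
\]
is a martingale. By the Cauchy--Schwarz inequality, $\bE Z_r^a\le2$ for $|a|\le12$.

Put $\PP=Z_t\bP$ and $B=\bar B-\int_s^\cdot\theta_u\,du$. Girsanov's theorem gives (a). The inequalities in (d) follow from the Burkholder--Davis--Gundy (BDG) inequality and H\"older's inequality. They imply the bound in (c).
\end{proof}

\begin{lemma}\label{lem.davie}
Let $\tau=t-s\le\tau_0$ and $X_r=\Phi_{s,r}(x)$. Let $f(r,x)$ be a bounded Borel function that is $C^1$ in $x$ with bounded gradient. Put
\[
S=\int_s^t\partial_jf(r,X_r)\,dr,\qquad Q^2=\sqrt\tau\int_s^t\frac{f(r,X_r)^2}{\sqrt{r-s}}\,dr.
\]
Then $\|S\|_{L_1}\le C\|Q\|_{L_2}$ and $\|S\|_{L_2}\le C\|Q\|_{L_\infty}$.
\end{lemma}

\begin{proof}
Take $s=0$ and realize $X$ as in Lemma \ref{lem.dec}. Work under $\bP$, conditionally on $\cG$. Then $\varphi(r,z)=f(r,\bar Y_r+z\1_j)$ is deterministic. The process
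\[
\hat W_r=W_{\tau-r}-W_\tau+\int_0^r\frac{W_{\tau-u}}{\tau-u}\,du
\]
is a Brownian motion in the filtration of $W_{\tau-\cdot}$, and
\[
S=-\int_0^\tau\varphi(r,W_r)\,dW_r-\int_0^\tau\varphi(\tau-r,W_{\tau-r})\,d\hat W_r+\int_0^\tau\varphi(r,W_r)\frac{W_r}r\,dr.
\]
For smooth $\varphi$, this is the sum of It\^o's formulas in the two time directions for a primitive of $\varphi$ in $z$. The general case follows by mollification.

Both stochastic integrals have quadratic variation at most $Q^2$. The last term is at most $Q\,\tau^{-1/4}(\int_0^\tau r^{-3/2}W_r^2\,dr)^{1/2}$, and the factor after $Q$ has all moments bounded uniformly in $\tau$. The BDG and H\"older inequalities give
\[
\|S\|_{L_{5/4}(\bP)}\le C\|Q\|_{L_{3/2}(\bP)},\qquad\|S\|_{L_3(\bP)}\le C\|Q\|_{L_\infty}.
\]
We conclude by Lemma \ref{lem.dec}(d).
\end{proof}

\section{Analysis of the continuum paths}\label{sec.cont}

In this section $\nu$ is either $\mu$ or $1$. We write $|\cdot|_*$ and $\|\cdot\|_*$ for the norms with weight $1/\nu$, and $|\cdot|_\op$ for the operator norm induced by $|\cdot|_\nu$. Also $X_r=\Phi_{s,r}(x)$ and $\tau=t-s$. The vectors $v,e\in\R^I$ are deterministic, and all estimates are uniform in $x$.

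\begin{lemma}\label{lem.dual}
Let $\tau\le\tau_0$. Let $\phi(r,x)\in\R^I$ be bounded, Borel, and $C^1$ in $x$ with bounded gradient. Then
\begin{multline*}
\Big|\E\int_s^t\ip{\phi,\partial_vb}(r,X_r)\,dr\Big|\\
\le C\sqrt\tau\,|v|_\nu\Big[\sup|\phi|_*+\Big(\int_s^t\sum_j\|\partial_j\phi(r,X_r)\|_*^2\,dr\Big)^{1/2}\Big].
\end{multline*}
\end{lemma}

\begin{proof}
The contribution of $F$ is at most $K\tau|v|_\nu\sup|\phi|_*$. By \eqref{mj},
\[
\ip{\phi,\partial_vG}=\sum_jv_j\,\partial_j\ip{\phi,m^j}-\sum_jv_j\ip{\partial_j\phi,m^j}.
\]
The second sum is bounded pointwise by $K|v|_\nu(\sum_j|\partial_j\phi|_*^2)^{1/2}$, which gives the second term of the claim.

To the $j$-th term of the first sum we apply Lemma \ref{lem.davie} with $f=\ip{\phi,m^j}$, noting that $|f|\le\gamma_j(r,\phi)$. After the Cauchy--Schwarz inequality in $j$, the total is at most
\[
C|v|_\nu\Big(\sqrt\tau\int_s^t\E\sum_j\nu_j^{-1}\gamma_j\big(r,\phi(r,X_r)\big)^2\frac{dr}{\sqrt{r-s}}\Big)^{1/2}.
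\]
By $\mathfrak A\mathbf2$, applied pointwise with $e=\phi(r,X_r)$, this is at most $C\sqrt\tau\,|v|_\nu\sup|\phi|_*$.
\end{proof}

The first two terms in the series for $J_{s,t}-\Id$ are
\[
A_{s,t}=\int_s^t\nabla b(r,X_r)\,dr,\qquad\bA_{s,t}=\int_s^tA_{r,t}\nabla b(r,X_r)\,dr.
\]

\begin{lemma}\label{lem.levels}
For $\tau\le\tau_0$,
\[
\|A_{s,t}v\|_\nu\le C\sqrt\tau\,|v|_\nu,\qquad
\|A_{s,t}^*e\|_*\le C\sqrt\tau\,|e|_*,\qquad
|\E\bA_{s,t}|_\op\le C\tau.
\]
\end{lemma}

\begin{proof}
Let $\bar A(r,y)$ be the mean of $A_{r,t}$ for the solution started from $y$ at time $r$. It is smooth in $y$ with bounded derivatives. Lemma \ref{lem.dual} with constant $\phi$ gives $|\bar A|_\op\le C\sqrt\tau$. By the Clark--Ocone formula,
\begin{equation}\label{clark}
A_{s,t}=\bar A(s,x)+\sum_j\int_s^t\partial_j\bar A(r,X_r)\,dB^j_r.
\end{equation}

Put $\phi=\operatorname{diag}(\nu)\bar Av$, so that $|\phi|_*=|\bar Av|_\nu$. The Markov property gives
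\[
\|A_{s,t}v\|_\nu^2=2\,\E\int_s^t\ip{\phi,\partial_vb}(r,X_r)\,dr.
\]
By \eqref{clark} and It\^o's isometry, $\int_s^t\sum_j\|\partial_j\phi(r,X_r)\|_*^2\,dr\le\|A_{s,t}v\|_\nu^2$. Hence Lemma \ref{lem.dual} yields
\[
\|A_{s,t}v\|_\nu^2\le C\sqrt\tau\,|v|_\nu\big(\sqrt\tau\,|v|_\nu+\|A_{s,t}v\|_\nu\big).
\]
This proves the first estimate.

The contribution of $F$ to $A^*_{s,t}e$ has norm at most $K\tau|e|_*$. The $j$-th coordinate of the contribution of $G$ is $\int_s^t\partial_j\ip{e,m^j}(r,X_r)\,dr$. By the second bound in Lemma \ref{lem.davie}, its second moment is at most
\[
C\sqrt\tau\int_s^t\gamma_j(r,e)^2(r-s)^{-1/2}\,dr.
\]
Dividing by $\nu_j$, summing, and using $\mathfrak A\mathbf2$ gives the second estimate.

Finally, put $\phi=\bar A^*e$. Then $\ip{e,\E\bA_{s,t}v}=\E\int_s^t\ip{\phi,\partial_vb}(r,X_r)\,dr$. By \eqref{clark} and the second estimate, the square bracket in Lemma \ref{lem.dual} is at most $C\sqrt\tau\,|e|_*$. The third estimate follows.
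\end{proof}

\begin{proposition}\label{prop.flow}
For all $0\le s\le t\le1$,
\begin{equation}\label{jac}
\|J_{s,t}(x)v-v\|_\nu\le C\sqrt\tau\,|v|_\nu.
\end{equation}
Consequently,
\begin{equation}\label{flow}
\|\Phi_{s,t}(x)-\Phi_{s,t}(y)-(x-y)\|_\nu\le C\sqrt\tau\,|x-y|_\nu.
\end{equation}
\end{proposition}

\begin{proof}
Put $D_{s,t}=J_{s,t}-\Id$ and $R_{s,t}=D_{s,t}-A_{s,t}$. Define
\[
\rho(\tau)=\sup\|R_{s,t}v\|_\nu,\qquad\sigma(\tau)=\sup|\E(R_{s,t}-\bA_{s,t})|_\op,
\]
where the suprema run over $x$, over $|v|_\nu\le1$ and over intervals of length $\tau$. We claim that, after decreasing $\tau_0$,
\begin{equation}\label{induction}
\rho(\tau)\le\tau^{3/4},\qquad\sigma(\tau)\le\tau^{9/8}\qquad\text{for all }\tau\le\tau_0.
\end{equation}
Since $\nabla b$ is bounded, $\rho(\tau)=O(\tau^2)$ and $\sigma(\tau)=O(\tau^3)$. Thus \eqref{induction} holds for all $\tau$ below some threshold that depends on $b$. It suffices to pass from $\tau$ to $2\tau\le\tau_0$.

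Assume \eqref{induction} at $\tau$. By Lemma \ref{lem.levels}, on intervals of length $\tau$ we have $\|Dv\|_\nu\le C\sqrt\tau\,|v|_\nu$ and $|\E R|_\op\le C\tau$. Let $t-s=2\tau$ and let $u$ be the midpoint. Evaluate the quantities indexed by $u,t$ at the starting point $X_u$. The flow property gives
\begin{align*}
R_{s,t}&=R_{s,u}+R_{u,t}+D_{u,t}D_{s,u},\\
(R-\bA)_{s,t}&=(R-\bA)_{s,u}+(R-\bA)_{u,t}+R_{u,t}D_{s,u}+A_{u,t}R_{s,u}.
\end{align*}
In the first line, $R_{s,u}v$ and $(R_{u,t}-\E_uR_{u,t})v$ are orthogonal. In each product, the right factor applied to $v$ is $\cF_u$-measurable. Conditioning on $\cF_u$, we find
\begin{align*}
\rho(2\tau)&\le\sqrt2\,\tau^{3/4}+C\tau,\\
\sigma(2\tau)&\le2\tau^{9/8}+C\tau\cdot\tau^{1/2}+C\tau^{1/2}\cdot\tau^{3/4}.
\end{align*}
Since $\sqrt2<2^{3/4}$ and $2<2^{9/8}$, this gives \eqref{induction} at $2\tau$ when $\tau_0$ is small in terms of $K$.

We have proved \eqref{jac} for $\tau\le\tau_0$. Longer intervals are handled by the flow property. Integrating along the segment from $y$ to $x$ gives \eqref{flow}.
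\end{proof}

From now on $\tau_0$ is so small that $C\sqrt{\tau_0}\le1/2$ for the constant in \eqref{flow}. Let $X$ be a solution, let $\tilde X$ be a square integrable adapted process, and let $0\le t-r\le\tau_0$. By \eqref{flow}, the vector $\E_r(\Phi_{r,t}(\tilde X_r)-X_t)$ differs from $\tilde X_r-X_r$ by at most half the norm of the latter. Hence
\begin{equation}\label{maximal}
|\tilde X_r-X_r|_\mu\le2|\E_r(\tilde X_t-X_t)|_\mu+2|\E_r(\tilde X_t-\Phi_{r,t}(\tilde X_r))|_\mu.
\end{equation}

\begin{corollary}\label{cor.stab}
Estimate \eqref{stab} holds for regular $b$.
\end{corollary}

\begin{proof}
Let $t-s\le\tau_0$ and $\Theta=\int_s^t|\beta_r-b(r,\tilde X_r)|_\mu\,dr$. By \eqref{alekseev} and Proposition \ref{prop.flow},
\[
\|\tilde X_t-X_t\|_\mu\le C\|\tilde X_s-X_s\|_\mu+C\int_s^t\|\beta_r-b(r,\tilde X_r)\|_\mu\,dr.
\]
For the same reason, the last term of \eqref{maximal} is at most $C\E_r\Theta$ for $r\in[s,t]$. Doob's inequality, applied to both terms of \eqref{maximal}, gives \eqref{stab} on $[s,t]$. Iterate over a partition of $[0,1]$.
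\end{proof}

\section{Analysis of the discrete paths}\label{sec.disc}

In this section $|\cdot|_*=|\cdot|_{1/\mu}$ and $\|\cdot\|_*=\|\cdot\|_{1/\mu}$.

\subsection{Analytic estimates}
Put $P_{s,t}f(x)=\E f(\Phi_{s,t}(x))$. If $f$ takes values in a Euclidean space $E$, we regard $\nabla f=(\partial_jf)_j$ as an element of $E^I$, with the unweighted norm $|\nabla f|^2=\sum_j|\partial_jf|_E^2$. All functions in this subsection are smooth and bounded, with bounded derivatives.

\begin{lemma}\label{lem.smooth}
For $\tau=t-s>0$ and every $E$,
\[
|\nabla P_{s,t}f|\le C\tau^{-1/2}\sup|f|,\qquad
|\nabla P_{s,t}f-P_{s,t}\nabla f|\le C\tau^{1/2}\sup|\nabla f|.
\]
\end{lemma}

\begin{proof}
Let $f^\alpha$ be the components of $f$ in an orthonormal basis. Take vectors $w^\alpha\in\R^I$ with $\sum_\alpha|w^\alpha|^2=1$. The Bismut--Elworthy--Li formula \cite{EL} reads
\[
\sum_\alpha\partial_{w^\alpha}P_{s,t}f^\alpha=\E\sum_\alpha f^\alpha(X_t)M^\alpha,\qquad M^\alpha=\frac1\tau\int_s^t\ip{J_{s,r}w^\alpha,dB_r}.
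\]
By \eqref{jac} with $\nu\equiv1$, we have $\sum_\alpha\E(M^\alpha)^2\le C/\tau$. This gives the first bound. The second follows in the same way from
\[
\sum_\alpha\big(\partial_{w^\alpha}P_{s,t}f^\alpha-P_{s,t}\partial_{w^\alpha}f^\alpha\big)=\E\sum_\alpha\ip{\nabla f^\alpha(X_t),(J_{s,t}-\Id)w^\alpha}.\qedhere
\]
\end{proof}

We apply this with $E=(\R^I,|\cdot|_*)$. Fix $t$ and $e$ with $|e|_*\le1$, and put $g_r(x)=\E J_{r,t}(x)^*e$.

\begin{lemma}\label{lem.zyg}
For each $r\le t$ there is a function $\phi:\R^I\to E$ with $|g_r-\phi|_*\le C\sqrt h$ such that
\begin{equation}\label{zyg}
\begin{gathered}
|\phi|_*\le C,\qquad|\nabla\phi|\le Ch^{-1/2},\\
\nabla\phi=a+c,\qquad|a|\le C,\qquad|\nabla c|\le Ch^{-1/2}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
For $r\le u\le t$ we have $g_r=\E[J_{r,u}^*\,g_u(\Phi_{r,u})]$. Pairing with a fixed vector and using \eqref{jac} with $\nu=\mu$, we get
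\begin{equation}\label{gincr}
|g_r|_*\le C,\qquad|g_r-P_{r,u}g_u|_*\le C\sqrt{u-r}.
\end{equation}
Put $\tau_\ell=2^\ell h$, $r_\ell=\min(r+\tau_\ell,t)$ and $\phi=P_{r,r_0}g_{r_0}$. Then $|\phi|_*\le C$ and $|g_r-\phi|_*\le C\sqrt h$. Telescoping gives
\[
\phi=e+\sum_{\ell\ge0:\ r_\ell<t}\phi_\ell,\qquad\phi_\ell=P_{r,r_\ell}\big(g_{r_\ell}-P_{r_\ell,r_{\ell+1}}g_{r_{\ell+1}}\big).
\]
The function in parentheses is bounded by $C\sqrt{\tau_\ell}$. So the first bound of Lemma \ref{lem.smooth} gives $|\nabla\phi_\ell|\le C$. It also shows that $\phi_\ell=P_{r,r+\tau_\ell/2}f_\ell$ with $|\nabla f_\ell|\le C$.

Set $c^{(\ell)}=P_{r,r+\tau_\ell/2}\nabla f_\ell$ and $a^{(\ell)}=\nabla\phi_\ell-c^{(\ell)}$. By Lemma \ref{lem.smooth} again,
\[
|a^{(\ell)}|\le C\tau_\ell^{1/2},\qquad|\nabla c^{(\ell)}|\le C\tau_\ell^{-1/2}.
\]
Now sum over $\ell$. We have $h\le\tau_\ell\le1$, and there are at most $1+\log_2n\le Ch^{-1/2}$ terms.
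\end{proof}

\subsection{Moment estimates}
Let $Y$ be the scheme started from $x$ at time $s\in D_n$. The next lemma is the main estimate of this section.

\begin{lemma}\label{lem.bias}
Let $\phi$ satisfy \eqref{zyg}, let $s+h\le r\le\min(s+\tau_0,1)$, and put $k=k_n(r)$. Then
\[
\big|\E\ip{\phi(Y_r),G(r,Y_r)-G(r,Y_k)}\big|\le C\Big(\frac h{k-s}+\sqrt h\,L(x)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\delta=r-k>0$. Order $I$ and put $H_j=\sum_{i<j}Y^i_r\1_i+\sum_{i>j}Y^i_k\1_i$. The expectation equals $\sum_jT_j$, where
\[
T_j=\E\ip{\phi(Y_r),\,m^j(r,H_j+Y^j_r\1_j)-m^j(r,H_j+Y^j_k\1_j)}.
\]
Define the numbers
\begin{multline*}
\lambda_j=\|\gamma_j(r,\phi(Y_r))\|_{L_2}\\
+\sqrt{\mu_j}\Big(\|a_j(Y_r)\|_*+\sqrt h\,\|\partial_j\phi(Y_r)\|_*+\sqrt h\,\|\partial_jc_j(Y_r)\|_*\Big).
\end{multline*}
By $\mathfrak A\mathbf2$ and \eqref{zyg}, $\sum_j\lambda_j^2/\mu_j\le C$. Therefore
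\[
\sum_j\lambda_j\le C,\qquad\sum_j\lambda_j\|b_j(u,Y_k)\|_{L_2}\le C\|b(u,Y_k)\|_\mu\le CL(x).
\]
So it suffices to prove that
\begin{equation}\label{Tj}
|T_j|\le C\lambda_j\Big(\frac h{k-s}+\sqrt h+\delta^{-1/2}\int_k^r\|b_j(u,Y_k)\|_{L_2}\,du\Big).
\end{equation}

Fix $j$ and realize $Y$ on $[s,r]$ as in Lemma \ref{lem.dec}. Introduce the $\cG$-measurable objects
\[
U(z)=\phi(\bar Y_r+z\1_j),\qquad
\chi(z)=m^j\big(r,H_j+(\bar Y^j_k+z)\1_j\big),\qquad
\eta=\bar Y^j_r-\bar Y^j_k.
\]
Then $T_j=\E\ip{U(W_r),\chi(W_r+\eta)-\chi(W_k)}$. With $\Gamma(z)=\gamma_j(r,U(z))$, \eqref{mj} gives
\[
|\chi|_\mu\le K\sqrt{\mu_j},\qquad|\ip{U(z),\chi(z')}|\le\Gamma(z)\quad\text{for all }z,z'.
\]

Let $p_t$ be the centered Gaussian density of variance $t$. For $u\in[k,r]$ we have $r-s\le2(u-s)$, so $p_{u-s}\le\sqrt2\,p_{r-s}$. By parts (b) and (d) of Lemma \ref{lem.dec}, every $\cG$-measurable random function $\psi$ therefore satisfies
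\begin{equation}\label{transfer}
\|\psi(W_u)\|_{L_{3/2}(\bP)}\le C\|\psi(W_r)\|_{L_2(\PP)},\qquad u\in[k,r].
\end{equation}

\textit{Step 1: removing the shift $\eta$.} We work under $\PP$. By Lemma \ref{lem.dec}(c), $\eta$ is $\cF_k$-measurable and
\[
\|\eta\|_{L_2}\le\int_k^r\|b_j(u,Y_k)\|_{L_2}\,du+C\delta.
\]
Condition on $\cF_k$ and on the increments $B^i_r-B^i_k$, $i\ne j$. This fixes $U$, $\chi$ and $\eta$, while $W_r$ is a constant plus $\Delta=B^j_r-B^j_k$. Gaussian integration by parts gives
\begin{multline*}
\E\ip{U(W_r),\chi(W_r+\eta)-\chi(W_r)}\\
=\int_0^1\E\Big[\eta\,\Big\langle\frac\Delta\delta\,U(W_r)-U'(W_r),\,\chi(W_r+y\eta)\Big\rangle\Big]dy.
\end{multline*}
Since $\|\eta\Delta\|_{L_2}=\sqrt\delta\,\|\eta\|_{L_2}$ and $\delta\le h$, this is at most $C\lambda_j\delta^{-1/2}\|\eta\|_{L_2}$ in absolute value. That agrees with \eqref{Tj}.

It remains to estimate $\bE[Z_r\ip{U(W_r),\chi(W_r)-\chi(W_k)}]$. The pairing is bounded by $2\Gamma(W_r)$. By \eqref{transfer} and Lemma \ref{lem.dec}(d), replacing $Z_r$ with $Z_k$ costs at most $C\lambda_j\sqrt h$. With $f(z)=\ip{U(z),\chi(z)}$, we write the pairing as
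\[
f(W_r)-f(W_k)-\ip{U(W_r)-U(W_k),\chi(W_k)}.
\]

\textit{Step 2: the increment of $U$.} By It\^o's formula,
\[
\bE\big[Z_k\ip{U(W_r)-U(W_k),\chi(W_k)}\big]=\frac12\int_k^r\bE\big[Z_k\ip{U''(W_u),\chi(W_k)}\big]du.
\]
Here $U''=\tilde a'+\tilde c'$, where $\tilde a(z)=a_j(\bar Y_r+z\1_j)$ and $\tilde c(z)=c_j(\bar Y_r+z\1_j)$. Integrating by parts conditionally on $\cF_k\vee\cG$, we replace $\tilde a'(W_u)$ with $\tilde a(W_u)(W_u-W_k)/(u-k)$. H\"older's inequality and \eqref{transfer} then bound the right-hand side by
\[
C\lambda_j\int_k^r\big((u-k)^{-1/2}+h^{-1/2}\big)du\le C\lambda_j\sqrt h.
\]

\textit{Step 3: the increment of $f$.} Let $s\le u\le k-h$. Then
\[
\bE\big[f(W_r)-f(W_k)\,\big|\,\cF_u\vee\cG\big]=\bE\big[f(W_r)\,w_u\,\big|\,\cF_u\vee\cG\big],
\]
where $w_u=1-(p_{k-u}/p_{r-u})(W_r-W_u)$. The explicit form of the Gaussian density gives
\[
|w_u|\le\frac\delta{k-u}\Big(1+\frac{(W_r-W_u)^2}{r-u}\Big),\qquad\text{so}\qquad\|w_u\|_{L_6(\bP)}\le\frac{Ch}{k-u}.
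\]
Put $u_\ell=k-2^{-\ell}(k-s)$, and let $\ell_*\ge0$ be the largest index with $k-u_{\ell_*}\ge h$. Decompose
\[
Z_k=1+\sum_{\ell=1}^{\ell_*}(Z_{u_\ell}-Z_{u_{\ell-1}})+(Z_k-Z_{u_{\ell_*}}).
\]
For the first term we condition at time $u_0=s$, and for the $\ell$-th term of the sum at time $u_\ell$. For the last term we use $k-u_{\ell_*}<2h$ and do not condition. By \eqref{transfer}, both $f(W_r)$ and $f(W_k)$ have $L_{3/2}(\bP)$-norm at most $C\lambda_j$. Hence
\begin{align*}
\big|\bE[Z_k(f(W_r)-f(W_k))]\big|
&\le C\lambda_j\Big(\frac h{k-s}+\sum_{\ell=1}^{\ell_*}\frac h{\sqrt{k-u_\ell}}+\sqrt h\Big)\\
&\le C\lambda_j\Big(\frac h{k-s}+\sqrt h\Big).
\end{align*}
This completes the proof of \eqref{Tj}.
\end{proof}

For $s\le t$ in $D_n$, let $\cE_{s,t}(x)=Y_t-\Phi_{s,t}(x)$ be the error of the scheme started from $x$ at time $s$.

\begin{proposition}\label{prop.local}
For $s<t$ in $D_n$ and $\tau=t-s$,
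\begin{align}
|\E\,\cE_{s,t}(x)|_\mu&\le CL(x)\big(h^{3/4}\tau^{1/4}+h^{1/2}\tau\big)\qquad\text{if }\tau\le\tau_0,\label{mean}\\
\|\cE_{s,t}(x)\|_\mu&\le CL(x)\sqrt{h\tau}.\label{ms}
\end{align}
\end{proposition}

\begin{proof}
Let $|e|_*\le1$. By \eqref{alekseev},
\[
\ip{e,\E\,\cE_{s,t}(x)}=\int_s^t\E\ip{g_r(Y_r),\,b(r,Y_{k_n(r)})-b(r,Y_r)}\,dr.
\]
The interval $[s,s+h]$ contributes at most $ChL(x)$. By \eqref{apriori}, the part $F$ of the drift contributes at most $C\sqrt h\,\tau L(x)$. For the part $G$, we replace $g_r$ with the function $\phi$ of Lemma \ref{lem.zyg}. By \eqref{tail}, this costs $C\sqrt h\,\tau$. Lemma \ref{lem.bias} bounds what remains by
\[
Ch\big(1+\log(\tau/h)\big)+C\sqrt h\,\tau L(x).
\]
This proves \eqref{mean}.

For \eqref{ms}, put $\tau_\ell=2^\ell h$. Let $\epsilon_\ell$ be the supremum of $\|\cE_{s,t}(x)\|_\mu/(L(x)\sqrt{h\tau_\ell})$ over $x$ and over grid intervals of length $\tau_\ell$. Linear growth gives $\epsilon_0\le C$. If $t-s=\tau_{\ell+1}$ and $u$ is the midpoint, then
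\[
\cE_{s,t}(x)=\cE_{s,u}(x)+\cE_{u,t}(Y_u)+\big[\Phi_{u,t}(Y_u)-\Phi_{u,t}(X_u)-(Y_u-X_u)\big].
\]
By \eqref{flow}, the bracket has norm at most $C\sqrt{\tau_\ell}\,\|\cE_{s,u}(x)\|_\mu$. The second term, centered given $\cF_u$, is orthogonal to the first. Its conditional mean is bounded by \eqref{mean}. Moreover, $\|L(Y_u)\|_{L_2}\le(1+C\sqrt{\tau_\ell})L(x)$ by \eqref{apriori}. Thus, for $\tau_\ell\le\tau_0$,
\[
\epsilon_{\ell+1}\le(1+C\sqrt{\tau_\ell})\,\epsilon_\ell+C\big(2^{-\ell/4}+\sqrt{\tau_\ell}\big).
\]
For the at most $C$ indices with $\tau_0<\tau_\ell\le1$, the triangle inequality gives $\epsilon_{\ell+1}\le C\epsilon_\ell$. As $\sum_\ell\sqrt{\tau_\ell}\le C$, all $\epsilon_\ell$ are bounded by $C$.

Finally, split a general grid interval into pieces $[t_{l-1},t_l]$ of distinct lengths of the form $\tau_\ell$. Then
\[
\cE_{s,t}(x)=\sum_l\big[\Phi_{t_l,t}(Y_{t_l})-\Phi_{t_l,t}\big(\Phi_{t_{l-1},t_l}(Y_{t_{l-1}})\big)\big].
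\]
By \eqref{flow}, the $l$-th term has norm at most $CL(x)\sqrt{h(t_l-t_{l-1})}$. The sum is geometric, and \eqref{ms} follows.
\end{proof}

\begin{corollary}\label{cor.euler}
Let $s\in D_n$. Let $X$ and $Y$ solve the equation and the scheme on $[s,1]$, from square integrable $\cF_s$-measurable values. Then
\[
\|X-Y\|_{\mu,[s,1]}\le C\|X_s-Y_s\|_\mu+C\sqrt h\,(1+\|Y_s\|_\mu).
\]
\end{corollary}

\begin{proof}
If $h>\tau_0$, this follows from \eqref{apriori}. Otherwise, \eqref{ms} and \eqref{flow} give the stated bound for $\|X_t-Y_t\|_\mu$ at each grid point $t$. Cover $[s,1]$ by at most $C$ grid intervals of length at most $\tau_0$. On each of them use \eqref{maximal}, with $\tilde X=Y$ and $r\in D_n$. Its first term is handled by Doob's inequality. Its second term is at most $C\sqrt h\,L(Y_r)$ by \eqref{ms}. This bounds the maximum over the grid. Between grid points, $X-Y$ changes by at most $Ch\sup_r(L(X_r)+L(Y_r))$.
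\end{proof}

\section{Proof of the main results}\label{sec.proof}

Now $b$ satisfies only Condition $\mathfrak A$. Moving $G(t,0)$ into $F$, we may assume that $G(t,0)=0$. Then $|G|_\mu\le K$ by \eqref{tail}. Let $\zeta_m$ be a centered Gaussian vector in $\R^{\Lambda_m}\subset\cH$ with covariance $m^{-2}\Id$, independent of everything else. Put
\[
b^m(t,x)=\1_{\Lambda_m}\E\,b(t,x+\zeta_m),\qquad x\in\R^{\Lambda_m}.
\]
Averaging over translations increases neither Lipschitz constants nor oscillations. So $b^m$ is a regular drift on $\R^{\Lambda_m}$, and it satisfies Condition $\mathfrak A$ with the constant $3K$.

\begin{lemma}\label{lem.conv}
Let $t>0$, let $y$ be an initial value, and let $\beta^m$ be progressively measurable with $\sup_m\int_0^t\|\beta^m_u\|_\mu^2\,du<\infty$. Put
\[
\xi_m=\1_{\Lambda_m}\Big(y+\int_0^t\beta^m_u\,du+B_t\Big),
\]
and suppose that $\|\xi_m-\xi\|_\mu\to0$. Then $\|b^m(r,\xi_m)-b(r,\xi)\|_\mu\to0$ for every $r$.
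\end{lemma}

\begin{proof}
Put $\xi'_m=\xi_m+\zeta_m$, which also converges to $\xi$. By Jensen's inequality, it suffices to show that $\|b(r,\xi'_m)-b(r,\xi)\|_\mu\to0$. This is clear for $F$. By \eqref{tail}, we may replace $G(r,x)$ with $f(\1_\Lambda x)$, where $\Lambda$ is a fixed finite set and $f=G(r,\cdot)$ is a bounded Borel map from $\R^\Lambda$ to $\cH$.

Given $\cF_0$, the law of $\1_\Lambda(B+\int_0^\cdot\beta^m_u\,du)$ on $[0,t]$ has relative entropy at most $\frac12\E_0\int_0^t|\1_\Lambda\beta_u^m|^2du$ with respect to Wiener measure; see \cite[Proposition 1]{Leh}. So when $\Lambda_m\supset\Lambda$, the law of $\1_\Lambda\xi'_m$ has bounded relative entropy with respect to that of $\1_\Lambda(y+B_t+\zeta_m)$. The latter has a density bounded by $(2\pi t)^{-|\Lambda|/2}$. Consequently $\PP(\1_\Lambda\xi'_m\in O)$ is small, uniformly in these $m$, when $O$ has small Lebesgue measure. For open $O$, the same is true of $\xi$.

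By Lusin's theorem, the restriction of $f$ to the complement of some such open set is continuous. Hence $f(\1_\Lambda\xi'_m)\to f(\1_\Lambda\xi)$ in probability. As $f$ is bounded, the convergence also holds in mean square.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm.stab} and \ref{thm.euler}]
Let $X^m$ solve the equation on $\R^{\Lambda_m}$ with drift $b^m$ and initial value $\1_{\Lambda_m}x_0$. Fix $n$. Let $Y^m$ equal $\1_{\Lambda_m}Y$ on $[0,h]$ and follow the scheme with drift $b^m$ afterwards. By linear growth, all these processes are bounded in $\|\cdot\|_{\mu,[0,1]}$ by $C(1+\|x_0\|_\mu)$.

Induction over the grid points $h,2h,\dots$, using Lemma \ref{lem.conv} and dominated convergence, gives $\|Y^m-Y\|_{\mu,[0,1]}\to0$. On $[0,h]$, the processes $X^m$ and $Y^m$ differ by at most $Ch(1+\|x_0\|_\mu)$ in the same norm. Corollary \ref{cor.euler} with $s=h$ therefore yields
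\begin{equation}\label{limit}
\limsup_{m\to\infty}\|X^m-Y\|_{\mu,[0,1]}\le C(1+\|x_0\|_\mu)\,n^{-1/2}.
\end{equation}
Since $n$ is arbitrary, $(X^m)$ is a Cauchy sequence. Its limit $X$ is continuous and adapted to the filtration of $x_0$ and $B$. It solves \eqref{sde} by Lemma \ref{lem.conv}, and it satisfies \eqref{rate} by \eqref{limit}.

Next, apply Corollary \ref{cor.stab} to $X^m$ and $\1_{\Lambda_m}\tilde X$. By Lemma \ref{lem.conv} and dominated convergence, we may let $m\to\infty$ and obtain \eqref{stab}. By linear growth, any solution of \eqref{sde} is an admissible choice of $\tilde X$, and for it the right-hand side of \eqref{stab} vanishes. This proves uniqueness. Finally, part (iii) of Theorem \ref{thm.stab} is the limit of \eqref{flow}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop.sharp}]
(i) We have
\[
X_1-Y_1=\int_0^1\sin(\lambda X_t)\,dt-h\sum_{l=1}^{n-1}\sin(\lambda Y_{lh}).
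\]
Lemma \ref{lem.davie} with $f(x)=-\cos(\lambda x)/\lambda$ shows that the integral has $L_2$-norm at most $C/\lambda$. Given $\cF_{(l-1)h}$, the variable $Y_{lh}$ is Gaussian with variance $h$. Hence, as $\lambda\to\infty$, the conditional means of $\sin(\lambda Y_{lh})$ and $\sin^2(\lambda Y_{lh})$ tend uniformly to $0$ and $1/2$. The second moment of the last term therefore tends to $(n-1)h^2/2$.

(ii) Take $x=\sqrt t\,v$ and $y=0$. Brownian scaling shows that, as $t\to0$,
\[
\frac1t\,\E(X^x_t-X^0_t-x)\to M\big(q(v_j)\big)_j,\qquad q(z)=\int_0^1\E\sgn(z+B^1_u)\,du.
\]
Thus $|M(q(v_j))_j|\le C_0|v|$ for all $v$. Let $v\to0$ along a ray, and note that $q(0)=0$ and $q'(0)=2\sqrt{2/\pi}>1$.
\end{proof}

\section{Application: McKean--Vlasov equations}\label{sec.app}

Let $\varphi:[0,1]\times\R^d\times\R^d\to\R^l$ and $\Theta:[0,1]\times\R^d\times\R^l\to\R^d$ be bounded Borel maps. Suppose that $\Theta$ is Lipschitz in its last variable, uniformly in the others. Let $B^i$ be independent Brownian motions in $\R^d$, and let $x_0^i$ be independent, identically distributed, square integrable initial values. The equations
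\[
d\bar X^i_t=\Theta\Big(t,\bar X^i_t,\int\varphi(t,\bar X^i_t,y)\,\rho_t(dy)\Big)dt+dB^i_t,\qquad\rho_t=\operatorname{Law}(\bar X^i_t),
\]
with $\bar X^i_0=x_0^i$, have unique strong solutions \cite[Theorem 1.1]{HRZ}. These are independent and identically distributed. The fully discrete particle method is
\[
dY^i_t=\Theta\Big(t,Y^i_{k_n(t)},\frac1N\sum_{j=1}^N\varphi\big(t,Y^i_{k_n(t)},Y^j_{k_n(t)}\big)\Big)dt+dB^i_t,\qquad Y^i_0=x_0^i.
\]

\begin{theorem}
There is a constant $C$, independent of $N$ and $n$, such that
\[
\max_{i\le N}\,\E\sup_{t\le1}|Y^i_t-\bar X^i_t|^2\le C\Big(\frac1N+\frac1n\Big).
\]
\end{theorem}

\begin{proof}
Regard the $N$ particles as $Nd$ scalar coordinates, with drift $b$. Altering a coordinate of particle $j$ changes the drift of particle $i$ by at most $C/N$ if $i\ne j$, and by at most $C$ if $i=j$. So \eqref{liggett} holds uniformly in $N$. Fix a coordinate $o$ and take the weight $\mu$ from the proof of Corollary \ref{cor}(b). Then $\mu_o\ge1/4$ and $\|x_0\|_\mu\le C$.

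Let $X$ solve \eqref{sde} with this drift. Theorem \ref{thm.euler} gives $\|X-Y\|_{\mu,[0,1]}\le Cn^{-1/2}$. Let $\beta$ be the drift of $\bar X=(\bar X^1,\dots,\bar X^N)$. Given $\bar X^i_t$, the variables $\varphi(t,\bar X^i_t,\bar X^j_t)$ with $j\ne i$ are independent and bounded, with mean $\int\varphi(t,\bar X^i_t,y)\rho_t(dy)$. Hence $\|\beta_t-b(t,\bar X_t)\|_\mu\le CN^{-1/2}$. By \eqref{stab}, $\|X-\bar X\|_{\mu,[0,1]}\le CN^{-1/2}$. Since $o$ was arbitrary, the claim follows.
\end{proof}

\end{document}
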